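\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathtools,stmaryrd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{set-up}[thm]{Set-up}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\CRIS}{\mathrm{CRIS}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
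\newcommand{\ps}[1]{\llbracket #1\rrbracket}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On $F$-isocrystals of geometric origin over a local field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Newton polygons for which every $F$-isocrystal on $k\ps{t}$ with that generic polygon is a subquotient of a crystalline higher direct image. This happens only when all of them come from abelian schemes. In particular, the local analogue of the Fontaine--Mazur conjecture fails in characteristic $p$. We give explicit counterexamples over $\F_p\ps{t}$, including a pure and absolutely irreducible one for $p\geq 5$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to decide when the $F$-isocrystals on a formal disc in characteristic $p$ all come from geometry.

Du, Moon, and Shimizu \cite{DMS} show that the log crystalline higher direct image along a proper smooth morphism of Cartier type over a smooth base is an $F$-isocrystal in perfect complexes. One would like to know which $F$-isocrystals are obtained in this way. This is the counterpart in equal characteristic of a basic problem of $p$-adic Hodge theory, namely to characterize the representations of a $p$-adic field that arise from geometry (see \cite[\S~II.5]{Berger}, \cite[\S~1.1]{GY}, and \cite{Volkov}).

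In several situations there is no obstruction. Over an algebraically closed field, every isocrystal is built from abelian varieties by Honda--Tate theory \cite{Tate}. On a curve over a finite field, every irreducible overconvergent $F$-isocrystal with determinant of finite order is geometric by the work of Lafforgue and Abe \cite{Lafforgue,Abe}. Over the Robba ring, the $p$-adic local monodromy theorem (see \cite{Kedlaya-monodromy}) reduces everything to finite coverings and the Tate curve. On a formal disc, Serre--Tate theory treats $p$-divisible groups.

However, general $F$-isocrystals on a formal disc do not seem to have been considered. Counting does not decide the question over $\F_p\ps{t}$. There is already a continuum of families, and the subquotients of their cohomology can depend on further $p$-adic parameters.

Let us fix the definitions. Let $k$ be a perfect field of characteristic $p$, set $K=k(\!(t)\!)$, and let $M$ be an $F$-isocrystal on $k\ps{t}$. We say that $M$ is \emph{of geometric origin} if, for some finite extension $K'/K$, the pullback $M_{K'}$ is a subquotient of a finite direct sum of objects
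\[
D\otimes H^i_\cris((X,M_X)/K').
\]
Here $D$ is an isocrystal over $k$, $X$ is proper and smooth over $K'$, and $M_X$ is given by a possibly empty normal crossing divisor.

Our negative results hold for a much larger class. We say that $M$ is \emph{of finite type} if some $M_{K'}$ is a subquotient of $x^\ast\calM\otimes U$, where $\calM$ is an \emph{arbitrary} $F$-isocrystal on a smooth $k$-variety $S$, $x\in S(K')$, and $U$ is an arbitrary unit-root $F$-isocrystal on $K'$.

Finally, call rational numbers $\lambda_0<\lambda_1<\lambda_2$ a \emph{critical triple} if
\[
\lambda_1-\lambda_0\leq 1,\qquad \lambda_2-\lambda_1\leq 1,\qquad \lambda_2-\lambda_0>1.
\]

\begin{thm}[Theorems~\ref{thm:critical} and \ref{thm:positive}]\label{thm:main}
Assume that $k$ is algebraically closed. For a Newton polygon $\nu$, the following are equivalent.
\begin{enumerate}
\item No three slopes of $\nu$ form a critical triple.
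\item Every $F$-isocrystal on $k\ps{t}$ with generic Newton polygon $\nu$ is a direct summand of $\bigoplus_j D_j\otimes H^1_\cris(A_j/k\ps{t})$ for some isocrystals $D_j$ over $k$ and abelian schemes $A_j$.
\item Every such $F$-isocrystal is of geometric origin.
\item Every such $F$-isocrystal is of finite type.
\end{enumerate}
\end{thm}

The counterexamples are explicit and exist over the prime field. They are built from the series
\begin{equation}\label{eq:y}
y=\sum_{n\geq 1}t^{\,n+p^{n!}}.
\end{equation}

\begin{thm}\label{thm:examples}
The following $F$-isocrystals of rank three on $\F_p\ps{t}$ exist and are not of finite type. In particular, they are not of geometric origin.
\begin{enumerate}
\item (Ordinary example: Corollary~\ref{cor:ordinary}) For every $p$, an iterated extension of the Tate objects of slopes $0,1,2$ whose two consecutive extension classes are the Kummer classes of $1+t$ and $1+y$.
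\item (Irreducible example: Theorem~\ref{thm:irreducible}) For $p\geq5$, an $F$-isocrystal that has Frobenius eigenvalues $p,p,-p$ at $t=0$ and remains irreducible on every finite extension of $\overline{\F}_p\ps{t}$.
\end{enumerate}
\end{thm}

\begin{rem}\hfill
\begin{enumerate}
\item The implication (1)$\Rightarrow$(2) in Theorem~\ref{thm:main} combines known results: the splitting at slope gaps greater than $1$ due to Kedlaya and Drinfeld--Kedlaya \cite{Kedlaya-notes,DK}, the theorems of de Jong \cite{dJ95,dJ98}, and Serre--Tate theory. The new implication is (4)$\Rightarrow$(1).
\item Our model is the consequence of Griffiths transversality \cite{Griffiths} that most Hodge structures of higher weight are not geometric. That argument uses the countability of families and produces no example. For the crystalline form of transversality in the ordinary case, see Deligne \cite{Deligne}.
\item We do not settle the corresponding problem for finite extensions of $\Q_p$. Nor do we claim that our necessary condition for geometric origin is sufficient for an individual $F$-isocrystal.
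\end{enumerate}
\end{rem}

The obstruction is a transcendence degree. Expand $M$ in a Taylor series at the generic point by $t\mapsto t+\eps$, so as to get an $F$-isocrystal on $\overline K\ps{\eps}$. If $M$ is of finite type, this expansion is a subquotient of the restriction to an arc of an $F$-isocrystal on a formal polydisc, and the polydisc is defined over a field $E$ of finite transcendence degree over $k$.

The subquotient exists a priori only along the arc. After replacing the polydisc, we make the arc Zariski dense and show, using Witt covectors, that all subquotients then extend to the polydisc. Integrability now forces the cup product of two consecutive extension classes to vanish. The key step is a theorem of Castelnuovo--de Franchis type for Frobenius eigenclasses whose slopes add up to more than $1$. It shows that if the first class depends on one variable only, then so does the second. In Theorem~\ref{thm:examples}(1), this would put all the Hasse derivatives of $y$ in $E$, whereas they are algebraically independent.

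Taylor expansions are introduced in \S~\ref{sec:finite}, and covectors are recalled in \S~\ref{sec:covectors}. We treat dense arcs in \S~\ref{sec:arcs} and cup products in \S~\ref{sec:cup}, and combine them in \S~\ref{sec:obstruction}. The counterexamples occupy \S~\ref{sec:critical} and \S~\ref{sec:irreducible}, and the positive result is proved in \S~\ref{sec:positive}.

\medskip
\noindent\textbf{Conventions}.
For a perfect field $E$, put $L_E=W(E)[1/p]$, with Frobenius $\sigma$. We use $F$-isocrystals on smooth $k$-algebras, on power series rings over perfect fields, and on fields with a finite $p$-basis. Such a ring $A$ has a $p$-complete flat lift $\widetilde A$ with a Frobenius lift $\varphi$. An $F$-isocrystal is a finite projective $\widetilde A[1/p]$-module with a topologically quasi-nilpotent integrable connection and a horizontal Frobenius structure. We write $H^i(A)=H^i(\widehat\Omega^\bullet_{\widetilde A})[1/p]$. By crystalline theory, both notions are functorial in $A$, and pullbacks may be computed with any lift of a homomorphism.

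For $A=E\ps{z_1,\dots,z_d}$, we take $\widetilde A=W(E)\ps{z}$ and $\varphi(z_i)=z_i^p$ unless stated otherwise. Local homomorphisms are lifted by series without constant term. A series or form over $L_E$ is \emph{bounded} if it is defined over $\widetilde A[1/p]$. A connection is \emph{unipotent} if it is an iterated extension of trivial ones.

We write $D(\lambda)$ for the simple isocrystal of slope $\lambda$ over an algebraically closed field. By Dieudonn\'e--Manin, extension of algebraically closed fields is an equivalence on isocrystals.

\section{\texorpdfstring{$F$}{F}-isocrystals of finite type}\label{sec:finite}

Being of finite type is preserved by subquotients, by direct sums (take the product of the varieties $S$), and by passing from $k\ps t$ to $\overline k\ps t$.

\begin{lem}\label{lem:geometric}
An $F$-isocrystal of geometric origin is of finite type.
\end{lem}

\begin{proof}
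Spread $(X,M_X)$ out to a proper smooth morphism $f$ of Cartier type over a smooth affine $k$-variety $S=\Spec A$ with $A\subset K'$. By \cite[Thm.~1.1, 1.3]{DMS}, $Rf_{\CRIS,\ast}\calO$ is perfect, commutes with base change, and has a Frobenius that is an isogeny. The cohomology modules of its value on $\widetilde A$ carry connections, so they are projective after inverting $p$. They therefore define $F$-isocrystals on $S$ whose pullbacks are the $H^i_\cris((X,M_X)/K')$.
\end{proof}

\begin{set-up}\label{setup}
From now on $k$ is algebraically closed unless stated otherwise. Let $\Omega$ be an algebraic closure of $K$. A subfield $E\subset\Omega$ is \emph{small} if it is algebraically closed and has finite transcendence degree over $k$. Define the Taylor homomorphism
\[
\theta\colon K\rightarrow\Omega\ps{\eps},\qquad \theta(h)=h(t+\eps)=\sum_{n\geq0}(\partial^{[n]}h)\,\eps^n,
\]
where $\partial^{[n]}$ are the Hasse derivatives. By Hensel's lemma it extends uniquely to a homomorphism on $K^\sep$ that reduces to the inclusion modulo $\eps$. Taking $p$-power roots, we extend it to $K'\rightarrow\Omega\ps{\eps^{1/p^a}}$ for any finite extension $K'$, with $a$ depending on $K'$.
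\end{set-up}

\begin{prop}\label{prop:taylor}
Let $M$ be of finite type. Then there exist $a\geq0$, a small field $E$, an $F$-isocrystal $\calM$ with unipotent connection on some $E\ps{z_1,\dots,z_d}$, and a local $E$-homomorphism $\gamma\colon E\ps z\rightarrow\Omega\ps{\eps^{1/p^a}}$ such that the pullback of $\theta^\ast M$ to $\Omega\ps{\eps^{1/p^a}}$ is a subquotient of $\gamma^\ast\calM$.
\end{prop}

\begin{proof}
Take $K',S,x,\calM,U$ as in the definition. Replacing $S$ by a dense open subset of the closure of the image of $x$, we may assume that $S$ is affine and that $\calM$ has constant Newton polygon. Then $\calM$ has a filtration with isoclinic graded pieces \cite[\S~4]{Kedlaya-notes}.

A unit-root $F$-isocrystal on $S$ or on $K'$ has a unit-root lattice (see \cite{Crew}). It therefore has a basis of horizontal $\varphi$-fixed vectors after pullback to a power series ring over an algebraically closed field. Tensoring with $D(-\lambda)$, we see that an isoclinic piece of slope $\lambda$ has trivial connection there. So $\theta^\ast U$ is trivial, and $\calM$ is unipotent on every such ring.

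Choose a small $E$ with $x\in S(E)$. The arc $x\circ\theta$ is centered at $x$, so it factors through the completed local ring of $S_E$ at $x$, which is a power series ring over $E$. The restriction of $\calM^{\oplus\operatorname{rank}U}$ to this ring has the required properties.
\end{proof}

\section{Cohomology classes of degree one}\label{sec:covectors}

Let $R=E\ps{z_1,\dots,z_d}$ with $E$ perfect, and let $\mathfrak m$ be its maximal ideal. Let $\calP$ be the group of series $f\in L_E\ps z$ such that $f(0)=0$ and $df$ has integral coefficients. Put $\overline\calP=\calP/(\calP\cap\widetilde R)$. The formal Poincar\'e lemma gives $H^1(R)=\overline\calP[1/p]$.

\begin{thm}[{Fontaine \cite[Ch.~II, Prop.~5.5]{Fontaine}}]\label{thm:fontaine}
The map
\[
\prod_{n\geq1}\mathfrak m\rightarrow\overline\calP,\qquad (a_n)\mapsto\sum_{n\geq1}p^{-n}\widetilde a_n^{\,p^n},
\]
where $\widetilde a_n$ is any lift of $a_n$ without constant term, is a bijection.
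\end{thm}

In \emph{loc.~cit.} one works modulo $p\widetilde R$, and there is one more component $a_0$, which disappears in our quotient. We call the $a_n$ the \emph{components} of the class. A local homomorphism acts componentwise, and multiplication by $p$ sends $(a_n)$ to $(a_{n+1}^p)$. Hence two elements of $\overline\calP$ agree in $H^1(R)$ if and only if their components agree for $n\gg0$.

\begin{defn}
Let $x$ be a uniformizer of $\Omega\ps\eps$, and let $E\subset\Omega$ be algebraically closed. A class in $H^1(\Omega\ps\eps)$ is \emph{defined over $E\ps x$} if it comes from $H^1(E\ps x)$.
\end{defn}

For a class in $\overline\calP$, this means that its components lie in $E\ps x$ for $n\gg0$. In particular, the condition can be tested after replacing $x$ by $x^{1/p^a}$.

\begin{cor}\label{cor:H1}\hfill
\begin{enumerate}
\item An injective local homomorphism of power series rings over perfect fields induces an injection on $H^1$.
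\item Let $c\in H^1(E\ps Y)$ be non-zero, and let $\eta\in x\Omega\ps x$. If the pullback of $c$ by $Y\mapsto\eta$ is defined over $E\ps x$, then $\eta\in E\ps x$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is immediate. For (2), we may assume that $c$ comes from $\overline\calP$. It then has a component $a(Y)\neq0$ with $a(\eta)\in E\ps x$. By Weierstrass preparation, the equation $a(Y)=a(\eta)$ has finitely many solutions in $x\Omega\ps x$. They are permuted by $\operatorname{Aut}(\Omega/E)$. So every coefficient of $\eta$ has a finite orbit and lies in $E$.
\end{proof}

\section{Dense arcs}\label{sec:arcs}

Let $E\subset\Omega$ be algebraically closed. The first lemma is a variant of N\'eron's desingularization along an arc (cf.~\cite[\S~4]{Artin}).

\begin{lem}\label{lem:neron}
Every local $E\ps\eps$-homomorphism $\gamma\colon E\ps{\eps,z_1,\dots,z_d}\rightarrow\Omega\ps\eps$ factors as
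\[
E\ps{\eps,z_1,\dots,z_d}\rightarrow E'\ps{\eps,z'_1,\dots,z'_{d'}}\xrightarrow{\gamma'}\Omega\ps\eps,
\]
where $E'\subset\Omega$ is algebraically closed of finite transcendence degree over $E$, both maps are local and fix $\eps$, and $\gamma'$ is $E'$-linear and injective.
\end{lem}

\begin{proof}
We use induction on $d$. Suppose that $\mathfrak p=\ker\gamma$ is non-zero.

We claim that $\partial f/\partial z_i\notin\mathfrak p$ for some $f\in\mathfrak p$ and some $i$. Otherwise the chain rule shows that $\mathfrak p$ is also stable under $\partial/\partial\eps$. Write $f\in\mathfrak p$ as $\sum_If_I^p\cdot(\eps,z)^I$, with all exponents in $I$ less than $p$. Differentiating, we get $f_I^p\in\mathfrak p$ for all $I$ by descending induction, so $f_I\in\mathfrak p$. Thus $\mathfrak p\subset\mathfrak p^p$, which contradicts Nakayama's lemma.

For such an $f$, let $e$ be the least order of the series $\gamma(\partial f/\partial z_i)$, attained at $i=1$, say. Put $n=e+1$. Write $\gamma(z_i)=s_i+\eps^nw_i$, with $s_i$ a polynomial of degree at most $n$ and $w_i\in\eps\Omega\ps\eps$. Let $E'$ be the algebraic closure of the field generated over $E$ by the coefficients of the $s_i$. In $E'\ps{\eps,W_1,\dots,W_d}$ we have
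\[
f(\eps,s+\eps^nW)=f(\eps,s)+\eps^n\sum_i\frac{\partial f}{\partial z_i}(\eps,s)W_i+\eps^{2n}Q,\qquad Q\in(W)^2.
\]
The derivatives on the right have order at least $e$, with equality for $i=1$. Substituting $W=w$ shows that $f(\eps,s)$ has order greater than $n+e$. So the left side is $\eps^{n+e}h$, where $h(0)=0$, $(\partial h/\partial W_1)(0)\neq0$, and $h(\eps,w)=0$. Hence $\gamma$ factors through
\[
E'\ps{\eps,W}/(h)\cong E'\ps{\eps,W_2,\dots,W_d},
\]
and the induction hypothesis applies.
\end{proof}

Let $R$ be a power series ring over $E$. The ring $\widetilde R[1/p]$ has no non-zero proper ideal stable under all partial derivatives, as one sees by completing at a maximal ideal. So the trivial connection is simple, and subquotients of unipotent connections are unipotent.

\begin{prop}\label{prop:descent}
Let $\gamma\colon R\rightarrow\Omega\ps\eps$ be an injective local $E$-homomorphism, and let $\calM$ be a unipotent connection on $R$.
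\begin{enumerate}
\item A formal horizontal section of $\calM$ is bounded if its pullback by $\gamma$ is bounded.
\item If $\calM$ is an $F$-isocrystal, then every sub-$F$-isocrystal $N\subset\gamma^\ast\calM$ is the pullback of a $\nabla$-stable direct summand $\calN\subset\calM$. The assignment $N\mapsto\calN$ preserves inclusions.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a basis in which the connection matrix $A$ is strictly upper triangular.

(1) The coordinates of the section satisfy $df_i=-\sum_{j>i}A_{ij}f_j$. By descending induction $df_i$ is bounded, so it defines a class in $H^1(R)$. The pullback of this class is zero by assumption. By Corollary~\ref{cor:H1}(1) the class is zero, so $f_i$ is bounded.

(2) The fiber of $N$ at the origin comes from a subisocrystal $D'$ of the fiber of $\calM$ over $E$. Let $\widehat\calN$ be the module over the formal power series ring over $L_E$ spanned by the horizontal sections through $D'$. Let $v$ be the exterior product of a basis of these sections. It is a formal horizontal section of the unipotent connection $\bigwedge^{\dim D'}\calM$.

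The connection $\det N$ is unipotent of rank one, hence trivial, so the pullback of $v$ is bounded. By (1), $v$ is bounded. Its last non-zero coordinate in the induced triangular basis is a constant. Thus $\widehat\calN$ has bounded Pl\"ucker coordinates, one of which is a unit, and its corresponding echelon basis is bounded. This basis spans the direct summand $\calN=\calM\cap\widehat\calN$, which is $\nabla$-stable. Finally, $\gamma^\ast\calN$ and $N$ have the same Pl\"ucker coordinates.
\end{proof}

\section{Cup products of Frobenius eigenclasses}\label{sec:cup}

\begin{set-up}\label{setup:cup}
Let $E$ be algebraically closed and $R=E\ps{\eps,z_1,\dots,z_d}$. We regard $H^1(E\ps\eps)$ as a subspace of $H^1(R)$. Let $\lambda,\mu\in(0,1]$ be rational numbers with $\lambda+\mu>1$. Choose $r\geq1$ with $r\lambda,r\mu\in\Z$, and set $q=p^r$ and $\Q_q=L_{\F_q}$. Write $H^1(R)_\lambda$ for the $\Q_q$-vector space on which $\varphi^r=q^\lambda$.
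\end{set-up}

\begin{thm}\label{thm:cup}
Let $\alpha_1,\dots,\alpha_s\in H^1(E\ps\eps)_\lambda$ be linearly independent over $\Q_q$, and let $\beta_1,\dots,\beta_s\in H^1(R)_\mu$. If $\sum_j\alpha_j\cup\beta_j=0$ in $H^2(R)$, then every $\beta_j$ lies in $H^1(E\ps\eps)$.
\end{thm}

The inequality $\lambda+\mu>1$ plays the same role in the proof as in Young's integral of H\"older functions \cite{Young}.

\begin{proof}
Normalize the valuation $v$ on $L_E$ by $v(q)=1$. For a non-zero exponent $\mathbf m$ with entries in $\N[1/p]$, define its \emph{level} $\ell(\mathbf m)$ to be the integer $n$ such that $q^n\mathbf m$ is integral and not divisible by $q$.

\emph{Step 1: normal forms.}
A class in $H^1(R)_\mu$ is represented by $dg$, where $g=\sum g_{\mathbf m}(\eps,z)^{\mathbf m}$ has no constant term and $g-q^{-\mu}\varphi^r(g)$ is bounded. Since $\mu>0$, the limits
\[
g'_{\mathbf m}=\lim_{n\to\infty}q^{\mu n}\sigma^{-rn}(g_{q^n\mathbf m})
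\]
exist, and $g'-g$ is bounded. The series $g'$ depends only on the class, and it does so $\Q_q$-linearly. Replacing $g$ by $g'$, we have
\begin{equation}\label{eq:normal}
g_{q\mathbf m}=q^{-\mu}\sigma^r(g_{\mathbf m}),
\end{equation}
and the coefficients of level $0$ are bounded. We use \eqref{eq:normal} to define $g_{\mathbf m}$ for all non-zero $\mathbf m$ with entries in $\N[1/p]$. Then $v(g_{\mathbf m})\geq\mu\,\ell(\mathbf m)-C$ for a constant $C$.

Let $f_j$ and $g_j$ be the normalized series of $\alpha_j$ and $\beta_j$, and put $a_{j,m}=mf_{j,m}$ for $m>0$. Then
\begin{equation}\label{eq:a}
a_{j,qm}=q^{1-\lambda}\sigma^r(a_{j,m}).
\end{equation}
A class in the span of the $\alpha_j$ is determined by its bounded sequence $(a_m)_{\ell(m)=0}$, and the classes with integral sequence form a $W(\F_q)$-lattice. After a $\Q_q$-linear change of the $\alpha_j$ and $\beta_j$, we may assume that the $\alpha_j$ are a basis of this lattice. Then
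\begin{equation}\label{eq:abound}
v(a_{j,m})\geq-(1-\lambda)\ell(m),
\end{equation}
and the reductions $(\overline a_{j,m})_{\ell(m)=0}$, for $1\leq j\leq s$, are linearly independent over $\F_q$.

Suppose that the theorem fails. Then some $g_j$ contains a monomial $\eps^{m'}z^{\mathbf e}$ with $\mathbf e\in\N^d$ non-zero, say $e_1\neq0$. Fix $\mathbf e$, and put $b_{j,m'}=g_{j,(m',\mathbf e)}$ for $m'\in\N[1/p]$. These numbers are bounded. Multiplying all the $g_j$ by one power of $p$, we arrange that
\begin{equation}\label{eq:bbound}
\min_{j,m'}v(b_{j,m'})=0,\qquad v(b_{j,m'})\geq\mu\,\ell(m')-C\quad\text{for }m'\notin\N.
\end{equation}

\emph{Step 2: a convolution identity.}
Fix a positive $\kappa\in\N[1/p]$. For large $n$, put
\[
S_n(\kappa)=\sum_j\ \sum_{\substack{m+m'=\kappa,\ m>0\\ m,m'\in q^{-n}\N}}a_{j,m}b_{j,m'}.
\]
By \eqref{eq:normal} and \eqref{eq:a}, the coefficient of $(\eps^\kappa z^{\mathbf e})^{q^n}\dlog\eps\wedge\dlog z_1$ in $\sum_jdf_j\wedge dg_j$ is
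\[
e_1q^{(2-\lambda-\mu)n}\sigma^{rn}(S_n(\kappa)).
\]
By assumption this form is the differential of a bounded $1$-form. So the same coefficient equals $q^n(\kappa\omega_n-e_1\omega'_n)$ with $\omega_n$ and $\omega_n'$ bounded. Since $\lambda+\mu>1$, we obtain
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}S_n(\kappa)=0.
\end{equation}

\emph{Step 3: the dominant term.}
By \eqref{eq:bbound}, the exponents $m'$ for which some $b_{j,m'}$ is a unit lie in $q^{-c}\N$ for some $c\geq0$. Let $\kappa_0$ be the least of them, and put $c_j=\overline b_{j,\kappa_0}\in E$. The $c_j$ are not all zero.

Fix an integer $m_0>0$ not divisible by $q$. Let $N>c$ be so large that
\[
m_0q^{-N}<q^{-c}\quad\text{and}\quad(\lambda+\mu-1)N>C.
\]
Take $\kappa=\kappa_0+m_0q^{-N}$, which has level $N$, and put $\tau=-(1-\lambda)N\leq0$. Consider a term $a_{j,m}b_{j,m'}$ of $S_n(\kappa)$, where $n\geq N$.

If $\ell(m)>N$, then $\ell(m')=\ell(m)$. The term has valuation at least $(\lambda+\mu-1)\ell(m)-C>0\geq\tau$.

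If $\ell(m)\leq N$, then $v(a_{j,m})\geq\tau$ by \eqref{eq:abound}. So the term has valuation greater than $\tau$ unless $b_{j,m'}$ is a unit. In that case $m'\in q^{-c}\N$ and $\kappa_0\leq m'<\kappa$, which forces $m'=\kappa_0$.

Modulo elements of valuation greater than $\tau$, we therefore have
\[
S_n(\kappa)\equiv q^\tau\sum_j\sigma^{-rN}(a_{j,m_0})\,b_{j,\kappa_0}.
\]
By \eqref{eq:limit}, $\sum_j\overline a_{j,m_0}c_j^{q^N}=0$ for all large $N$.

Write $c_j=\sum_iu_{ij}\xi_i$, where $u_{ij}\in\F_q$ and the $\xi_i$ form an $\F_q$-basis of the span of the $c_j$. The Moore matrix $(\xi_i^{q^N})$, with $N$ running over consecutive integers, is invertible. Hence $\sum_ju_{1j}\overline a_{j,m_0}=0$. This holds for every $m_0$, and the $u_{1j}$ are not all zero, contrary to the linear independence arranged in Step 1.
\end{proof}

\section{The obstruction to geometric origin}\label{sec:obstruction}

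Let $D_0,D_1,D_2$ be isocrystals over $k$. Consider an $F$-isocrystal on a $k$-algebra $A$ with an increasing filtration whose graded pieces are the constant objects $D_0,D_1,D_2$. In an adapted basis its connection matrix has three blocks $\alpha,\beta,\omega$, and
\[
d\alpha=0,\qquad d\beta=0,\qquad d\omega+\alpha\wedge\beta=0.
\]
The \emph{consecutive extension classes}
\[
[\alpha]\in\Hom(D_1,D_0)\otimes H^1(A),\qquad[\beta]\in\Hom(D_2,D_1)\otimes H^1(A)
\]
are independent of the splitting, $\varphi$-invariant, and compatible with pullback.

\begin{thm}\label{thm:obstruction}
Let $M$ be of finite type. Suppose that $\theta^\ast M$ has a filtration as above, with $D_i=D(\lambda_i)$ for a critical triple $\lambda_0<\lambda_1<\lambda_2$. Let $x$ be a uniformizer of $\Omega\ps\eps$. If $[\alpha]$ is non-zero and defined over $E_0\ps x$ for a small field $E_0$, then $[\beta]$ is defined over $E\ps x$ for a small field $E$.
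\end{thm}

\begin{proof}
Take $a$ as in Proposition~\ref{prop:taylor}. By \S~\ref{sec:covectors}, we may pull everything back to $\Omega\ps{x^{1/p^a}}$. We rename $x^{1/p^a}$ as $\eps$.

Enlarge the field given by that proposition, adjoin the variable $\eps$, and apply Lemma~\ref{lem:neron}. We obtain a small $E\supset E_0$, an injective local $E\ps\eps$-homomorphism
\[
\gamma\colon R=E\ps{\eps,z_1,\dots,z_d}\rightarrow\Omega\ps\eps,
\]
an $F$-isocrystal $\calM$ on $R$ with unipotent connection, and subobjects $N_{-1}\subset N_0\subset N_1\subset N_2\subset\gamma^\ast\calM$ inducing the given filtration on $N_2/N_{-1}\cong\theta^\ast M$.

Descend $N_i$ to $\calN_i\subset\calM$ by Proposition~\ref{prop:descent}(2). Each $\calN_i/\calN_{i-1}$ is unipotent with trivial pullback, so it is trivial by Proposition~\ref{prop:descent}(1). The identification of its fiber with $D_i$ descends from $\Omega$ to $E$.

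The connection on $\calN_2/\calN_{-1}$ now gives classes $\alpha_R$ and $\beta_R$ on $R$ that pull back to $[\alpha]$ and $[\beta]$. By integrability, $\alpha_R\cup\beta_R=0$. Since $\gamma^\ast$ is injective on $H^1$, both classes are $\varphi$-invariant, and $\alpha_R$ comes from $E\ps\eps$.

Put $\lambda=\lambda_1-\lambda_0$ and $\mu=\lambda_2-\lambda_1$. Choose $r$, and bases of the $D_i$, such that $\varphi^r$ acts on the basis of $D_i$ by $q^{\lambda_i}$. The matrix entries of $\alpha_R$ lie in $H^1(E\ps\eps)_\lambda$, and those of $\beta_R$ lie in $H^1(R)_\mu$.

Take a non-zero row of $\alpha_R$ and write it as $\sum_j\alpha_ju_j$. Here the $\alpha_j$ are linearly independent over $\Q_q$, and the $u_j$ are non-zero row vectors over $\Q_q$. Applying Theorem~\ref{thm:cup} to each column of $\beta_R$, we find that the entries of $u_1\beta_R$ lie in $H^1(E\ps\eps)$.

The linear forms $u$ on $D_1\otimes L_E$ for which $u\beta_R$ has entries in $H^1(E\ps\eps)$ form a $\varphi$-stable subspace. It is non-zero and $D_1$ is simple, so it is the whole space. Hence $\beta_R$ comes from $E\ps\eps$.
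\end{proof}

\section{Newton polygons with a critical triple}\label{sec:critical}

\begin{thm}\label{thm:critical}
If three slopes of $\nu$ form a critical triple, then there is an $F$-isocrystal on $k\ps t$ with constant Newton polygon $\nu$ that is not of finite type.
\end{thm}

We need three lemmas. The first says that the consecutive extension classes on $k\ps t$ can be prescribed freely.

\begin{lem}\label{lem:heisenberg}
Let $k$ be any perfect field, and let $D_0,D_1,D_2$ be isoclinic isocrystals over $k$ whose slopes form a critical triple. Any two $\varphi$-invariant classes in $\Hom(D_1,D_0)\otimes H^1(k\ps t)$ and $\Hom(D_2,D_1)\otimes H^1(k\ps t)$ are the consecutive extension classes of an $F$-isocrystal.
\end{lem}

\begin{proof}
Write the classes as $df$ and $dg$ with $f(0)=g(0)=0$. Then $df$, $dg$, $\varphi f-f$, and $\varphi g-g$ are bounded. So is
\[
\eta=(\varphi f-f)\,d(\varphi g)-df\,(\varphi g-g)=\sum_{n\geq1}\eta_nt^n\dlog t.
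\]
The operator $T=p\varphi$ on $\Hom(D_2,D_0)$ has negative slope, so $T^{-1}$ is topologically nilpotent. Set
\[
\omega_n=-\sum_{j\geq1}T^{-j}\eta_{p^jn},\qquad
c_n=\begin{cases}(\eta_n-\omega_n)/n&\text{if }p\nmid n,\\0&\text{if }p\mid n.\end{cases}
\]
Then $\omega=\sum\omega_nt^n\dlog t$ and $c=\sum c_nt^n$ are bounded, and $dc=(\varphi-1)\omega+\eta$.

Define $h$ by $dh=\omega+f\,dg$ and $h(0)=0$. Comparing differentials and constant terms gives $\varphi h-h-f(\varphi g-g)=c$. For $P=1+f+g+h$, acting on $D=D_0\oplus D_1\oplus D_2$, we obtain
\[
P^{-1}dP=df+dg+\omega,\qquad P^{-1}\varphi(P)=1+(\varphi f-f)+(\varphi g-g)+c.
\]
Both are bounded. So the $W(k)\ps t[1/p]$-span of $P(D)$ in $D\otimes L_k\ps t$ is the desired $F$-isocrystal.
\end{proof}

Let $A=k[u,(1+u)^{-1}]$, with $\varphi(u)=u^p$. For $\lambda=s/r\in(0,1]$ in lowest terms, define $\omega_\lambda\in H^1(A)$ by
\[
\omega_1=\dlog(1+u),\qquad\omega_\lambda=\sum_{n\geq0}p^{-sn}d(u^{p^{rn}})\quad(\lambda<1).
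\]
The series converges $p$-adically, and $\varphi^r\omega_\lambda=p^s\omega_\lambda$ in $H^1(A)$ in both cases.

\begin{lem}\label{lem:nonzero}
Let $E\supset k$ be algebraically closed, and let $\xi\in E\smallsetminus\{-1\}$. The pullback of $\omega_\lambda$ to $E\ps Y$ by $u\mapsto\xi+Y$ is non-zero.
\end{lem}

\begin{proof}
Use the lift $u\mapsto[\xi]+Y$. For $\lambda=1$, the primitive $\log(1+Y/(1+[\xi]))$ is unbounded. For $\lambda<1$, the coefficient of $Y^{p^{rm}}$ in the primitive is
\[
\sum_{n\geq m}p^{-sn}\binom{p^{rn}}{p^{rm}}[\xi]^{p^{rn}-p^{rm}}.
\]
The binomial coefficient has $p$-adic valuation $r(n-m)$. So the sum has valuation exactly $-sm$, and the primitive is again unbounded.
\end{proof}

The last lemma is an argument of Liouville type.

\begin{lem}\label{lem:liouville}
For $y$ as in \eqref{eq:y}, the Hasse derivatives $\partial^{[n]}y$, $n\geq0$, are algebraically independent over $k(t)$.
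\end{lem}

\begin{proof}
Put $e_n=n+p^{n!}$, and let $Q$ be a power of $p$. For $0\leq i<Q$, let $y_i$ be the sum of the $t^{e_n}$ with $e_n\equiv i\pmod Q$. Each $y_i$ has infinitely many terms. For $j<Q$ we have $\partial^{[j]}y=t^{-j}\sum_i\binom ijy_i$. This system is triangular, so it suffices to show that $\mathbf y=(y_0,\dots,y_{Q-1})$ is algebraically independent over $k(t)$.

Suppose that $P(t,\mathbf y)=0$, with $P\in k[t,X_0,\dots,X_{Q-1}]$ non-zero of least total degree. If all $\partial P/\partial X_i$ were zero, then differentiation and minimality would give $\partial P/\partial t=0$. So $P$ would be a $p$th power, contrary to minimality. Hence some $(\partial P/\partial X_i)(t,\mathbf y)$ is non-zero, say of order $c$.

Take $n$ large with $e_n\equiv i\pmod Q$, and let $\mathbf y'$ be the truncation of $\mathbf y$ below degree $e_n$. Taylor's formula gives
\[
0=P(t,\mathbf y')+\frac{\partial P}{\partial X_i}(t,\mathbf y')\,t^{e_n}+O(t^{2e_n}).
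\]
So $P(t,\mathbf y')$ has order exactly $e_n+c$. But it is a polynomial of degree at most $e_{n-1}\deg P<e_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Let $D_i=D(\lambda_i)$ for the critical triple, and put $\lambda=\lambda_1-\lambda_0$ and $\mu=\lambda_2-\lambda_1$. Compose a surjection $\Hom(D_1,D_0)^\vee\rightarrow D(\lambda)$ with the map $D(\lambda)\rightarrow H^1(A)$ that sends the standard generator to $\omega_\lambda$. This gives a $\varphi$-invariant class $\alpha_A\in\Hom(D_1,D_0)\otimes H^1(A)$. Define $\beta_A$ from $\omega_\mu$ in the same way.

By Lemma~\ref{lem:heisenberg}, there is an $M$ whose consecutive extension classes are the pullbacks of $\alpha_A$ by $u\mapsto t$ and of $\beta_A$ by $u\mapsto y$. Suppose that $M$ is of finite type, and let $E_0$ be a small field containing $t$ and $y$.

The first class of $\theta^\ast M$ is the pullback of $\alpha_A$ by $u\mapsto t+\eps$. It is defined over $E_0\ps\eps$, and it is non-zero by Lemma~\ref{lem:nonzero}. By Theorem~\ref{thm:obstruction}, the second class is defined over $E\ps\eps$ for a small $E\supset E_0$.

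By Lemma~\ref{lem:nonzero} again, the second class is the pullback of a non-zero class on $E\ps Y$ by $Y\mapsto\theta(y)-y$. Corollary~\ref{cor:H1}(2) gives $\partial^{[n]}y\in E$ for every $n$, which contradicts Lemma~\ref{lem:liouville}.

Adding a constant isocrystal to $M$, we obtain the polygon $\nu$.
\end{proof}

\begin{cor}\label{cor:ordinary}
Theorem~\ref{thm:examples}(1) holds.
\end{cor}

\begin{proof}
For the triple $0,1,2$, Lemma~\ref{lem:heisenberg} constructs the above $M$ over $\F_p\ps t$. Its pullback to $\overline\F_p\ps t$ is not of finite type.
\end{proof}

\section{An irreducible example}\label{sec:irreducible}

In this section $p\geq5$, and a prime denotes $d/dt$. We deform a supersingular crystal along a curve that satisfies Griffiths transversality and depends on a free function $w$. The connection is found by $t$-adic approximation, as in \cite[\S~7]{Faltings}.

\begin{construction}\label{con:irreducible}
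Let $w=t^2+y\in\Z_p\ps t$. For $u\in\Z_p\ps t$, set
\[
g=\begin{pmatrix}w&t&1\\u&1&0\\1&0&0\end{pmatrix},\qquad\Delta=\diag(1,p,p^2),
\]
with rows and columns indexed by $0,1,2$. We look for a connection matrix $A\,dt$ over $\Z_p\ps t$ that has $A_{02}=0$ and is compatible with the Frobenius matrix $g\Delta$. The condition is
\begin{equation}\label{eq:A}
A=-\begin{pmatrix}0&1&w'-u\\0&0&u'\\0&0&0\end{pmatrix}+t^{p-1}B,\qquad B=g\cdot p\Delta\varphi(A)\Delta^{-1}\cdot g^{-1}.
\end{equation}
The matrix $B$ is integral because $A_{02}=0$ and $\det g=-1$.

Read the $(0,2)$ entry as $u=w'-t^{p-1}B_{02}$, and substitute this expression into $u'$. Then \eqref{eq:A} becomes a fixed point equation for $(u,A)$ that improves congruences modulo $t^n$ to congruences modulo $t^{n+p-2}$. It has a unique solution, and this defines an $F$-isocrystal $M$ on $\F_p\ps t$.
\end{construction}

We have $u\equiv2t\pmod{t^2}$. In particular, the eigenvalues of $g\Delta$ at $t=0$ are $p,p,-p$.

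\begin{thm}\label{thm:irreducible}
The $F$-isocrystal $M$ is not of finite type, and it is irreducible on the integral closure of $\overline\F_p\ps t$ in any finite extension of its fraction field.
\end{thm}

We take $k=\overline\F_p$ and use $u,w$ also for their reductions modulo $p$. Let $a$ and $b$ be the reductions of $A_{01}$ and $A_{12}$. Modulo $p$, equation \eqref{eq:A} gives
\begin{equation}\label{eq:modp}
\begin{aligned}
a&=-1+t^{p-1}(wa^p-t^2b^p),\\
b&=-u'+t^{p-1}\bigl((tu-w)b^p-u^2a^p\bigr),\\
-ua&=w'+t^pwb^p.
\end{aligned}
\end{equation}
Thus $a$ and $b$ are non-zero. So are the leading principal minors $h_0=w$, $h_1=w-tu$, and $h_2=-1$ of $g$. Put $h_{-1}=1$.

The next lemma is the construction of canonical coordinates in \cite[\S~1.4]{Deligne}.

\begin{lem}\label{lem:canonical}
The $F$-isocrystal $\theta^\ast M$ is an iterated extension of $D(0),D(1),D(2)$. Its consecutive extension classes are the Kummer classes of some $q_1,q_2\in1+\eps\Omega\ps\eps$. These satisfy $\dlog q_i=\theta(\rho_i)\,d\eps$, where
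\[
\rho_1=a\,c_1/c_0,\qquad\rho_2=b\,c_2/c_1,
\]
and $c_i\in K^\sep$ satisfies $c_i^{p-1}=h_{i-1}/h_i$.
\end{lem}

\begin{proof}
Work over the Cohen ring $\calO$ of $K^\sep$, with $\varphi(t)=t^p$. We claim that there are an invertible lower triangular matrix $C$ and an upper unitriangular matrix $V$ such that
\[
g\cdot\Delta\varphi(C)\Delta^{-1}=CV.
\]
Indeed, $\Delta\varphi(C)\Delta^{-1}$ is diagonal modulo $p$ and the $h_i$ are units, so the left side always has a unique factorization of this shape. Modulo $p$, the claim then amounts to the stated equations for the diagonal entries $c_i$ of $C$. Each further congruence amounts to Artin--Schreier equations for the diagonal entries, which can be solved in $K^\sep$.

In the basis given by $C$, Frobenius has matrix $V\Delta$. Since $\varphi(dt)\in p\calO\,dt$, compatibility with Frobenius forces the connection matrix to be strictly upper triangular. Its $(i-1,i)$ entry $\eta_i$ reduces to $\rho_i\,dt$ and satisfies
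\[
p^{-1}\varphi(\eta_i)=\eta_i+dV_{i-1,i}.
\]

Lift $\theta$ to $\calO\rightarrow W(\Omega)\ps\eps$ by $t\mapsto[t]+\eps$. This lift commutes with Frobenius if we put $\varphi(\eps)=([t]+\eps)^p-[t]^p$. Let $\tau_i$ be the primitive without constant term of the pullback of $\eta_i$. Then $d\tau_i$ is integral and $\varphi(\tau_i)-p\tau_i\in pW(\Omega)\ps\eps$. By Dwork's lemma (see \cite[\S~1.4]{Deligne}), these two conditions imply that $\exp(\tau_i)$ is integral. Its reduction is $q_i$.
\end{proof}

Put $w_n=\partial^{[n]}w$. By Lemma~\ref{lem:liouville}, the $w_n$ are algebraically independent over $k(t)$. Let $J_n\subset K^\sep$ be the separable closure of $k(t,w_0,\dots,w_n)$. We have $\theta(w_j)=\sum_N\binom{N+j}{j}w_{N+j}\eps^N$. So for $I\in J_n$ and $N\geq1$, the chain rule shows that the coefficient of $\eps^N$ in $\theta(I)$ lies in
\begin{equation}\label{eq:jet}
\binom{N+n}{n}\frac{\partial I}{\partial w_n}\,w_{N+n}+J_{N+n-1}.
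\end{equation}

\begin{lem}\label{lem:jets}
We have $\rho_1,\rho_2\in J_2$ and $\partial(\rho_2/\rho_1)/\partial w_2\neq0$.
\end{lem}

\begin{proof}
Differentiating the first and third equations in \eqref{eq:modp} gives
\[
a'=(t^{p-1}w)'a^p-t^pb^p,\qquad-u'a-ua'=w''+t^pw'b^p.
\]
Let $\delta$ be a $k$-derivation from $F=k(t,w,w',w'',a,b,u,u')$ to $\Omega$ that kills $t,w,w'$. These equations and \eqref{eq:modp} give, in turn,
\[
\delta a=0,\qquad\delta u=0,\qquad\delta a'=0,\qquad\delta b=-\delta u'=\delta(w'')/a.
\]
So every derivation of $F$ over $k(t,w,w',w'')$ vanishes. Since $F$ is finitely generated, it is separable algebraic over that field. Thus $F\subset J_2$, and also $c_i\in J_2$.

For $\delta=\partial/\partial w_2$ we get $\delta a=\delta c_i=0$ and $\delta b=2/a\neq0$, which proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irreducible}]
Since $\rho_1,\rho_2\neq0$, both extension classes of $\theta^\ast M$ are non-zero. They remain so on every $\Omega\ps{\eps^{1/p^n}}$ by Corollary~\ref{cor:H1}(1). If $M$ became reducible on a finite extension, it would have a subobject or a quotient of rank one. That object has constant slope, equal to $1$ at the closed point, so it would split one of the two classes. This proves irreducibility.

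Suppose that $M$ is of finite type. The element $x=q_1-1$ is a uniformizer of $\Omega\ps\eps$, and the first class is defined over $k\ps x$. Theorem~\ref{thm:obstruction} and Corollary~\ref{cor:H1}(2) give $q_2\in E\ps x$ for a small $E$. Put $I_1=\rho_2/\rho_1$ and $I_2=I_1'/\rho_1$. Then
\[
\theta(I_1)=(1+x)\frac{\dlog q_2}{dx},\qquad\theta(I_2)=(1+x)\frac{d\,\theta(I_1)}{dx}
\]
lie in $E\ps x$.

By Lemma~\ref{lem:jets} and \eqref{eq:jet} with $N=1$, we have $I_1'\neq0$, $I_2\in J_3$, and $\partial I_2/\partial w_3\neq0$. Hence $\pi=\theta(I_1)-I_1$ is a uniformizer of $E\ps x$, and we can write
\[
\theta(I_2)=\sum_{N\geq0}s_N\pi^N,\qquad s_N\in E.
\]
The coefficient of $\eps^N$ in $\pi$ lies in $J_{N+2}$. Comparing coefficients of $\eps^N$ and using \eqref{eq:jet}, we find by induction that $s_N\in J_{N+3}$ and that, for $N\geq1$,
\[
(I_1')^Ns_N\in\binom{N+3}{3}\frac{\partial I_2}{\partial w_3}\,w_{N+3}+J_{N+2}.
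\]
If $p\mid N$, the binomial coefficient is $1$ modulo $p$. So $s_N$ is transcendental over $J_{N+2}$, which contains $s_0,\dots,s_{N-1}$. Thus $E$ has infinite transcendence degree over $k$, a contradiction.
\end{proof}

\section{Newton polygons without a critical triple}\label{sec:positive}

\begin{thm}\label{thm:positive}
Let $M$ be an $F$-isocrystal on $k\ps t$ whose generic slopes contain no critical triple. Then $M$ is a direct summand of $\bigoplus_jD_j\otimes H^1_\cris(A_j/k\ps t)$ for some isocrystals $D_j$ over $k$ and abelian schemes $A_j$.
\end{thm}

\begin{proof}
Cut the increasing list of generic slopes at every gap greater than $1$. Each resulting block has width at most $1$. Otherwise let $\lambda_0$ be its least slope, $\lambda_2$ its least slope exceeding $\lambda_0+1$, and $\lambda_1$ the slope preceding $\lambda_2$. These would form a critical triple.

An extension of isoclinic $F$-isocrystals on $K$ splits if the slope of the quotient exceeds that of the subobject by more than $1$ \cite[App.~A]{Kedlaya-notes}. By d\'evissage along the slope filtration, $M_K$ is the direct sum of its blocks. Restriction from $k\ps t$ to $K$ is fully faithful \cite[Thm.~1.1]{dJ98}, so $M$ decomposes in the same way. Moreover, $M$ is a summand of $M\otimes D\otimes D^\vee$ for any $D\neq0$. We may therefore assume that the generic slopes of $M$ lie in $[0,1]$.

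We next find a Dieudonn\'e lattice. For a $\nabla$-stable lattice $\Lambda\subset M_K$, let $F\Lambda$ be the lattice spanned by $\varphi(\Lambda)$. The operation $F$ commutes with finite sums and intersections. Since the slopes are at least $0$, $\Lambda'=\sum_{n\geq0}F^n\Lambda$ is a lattice. Since they are at most $1$, so is $\Lambda''=\bigcap_{n\geq0}p^{-n}F^n\Lambda'$. We have
\[
p\Lambda''\subset F\Lambda''\subset\Lambda''.
\]
The $W(k)\ps t$-module $M\cap\Lambda''$ is finite and reflexive, hence free, and it is a Dieudonn\'e crystal. By \cite[Main Thm.~1]{dJ95}, it comes from a $p$-divisible group $G$ over $k\ps t$.

Equip $H=G\times G^\vee$ with its standard alternating form. By Honda--Tate theory \cite{Tate}, there is a polarized abelian variety $B$ over $k$ with $B[p^\infty]$ isogenous to $H_k$. Any two non-degenerate alternating forms on this isocrystal with values in $D(1)$ are isomorphic. This is clear away from slope $1/2$. In slope $1/2$ they correspond to hermitian forms over the quaternion division algebra over $\Q_p$, which are determined by their rank.

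Replacing $B$ by an isogenous variety, we may thus assume that $B[p^\infty]=H_k$ and that the polarization induces a $p$-power multiple of the standard form. By the Serre--Tate theorem \cite[Thm.~1.2.1]{Katz}, $H$ defines a polarized formal deformation of $B$. It algebraizes to an abelian scheme $A$ over $k\ps t$. Since $H^1_\cris(A/k\ps t)$ is the Dieudonn\'e crystal of $H$, it contains $M$ as a direct summand after inverting $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (1)$\Rightarrow$(2) is Theorem~\ref{thm:positive}, and (2)$\Rightarrow$(3) holds by definition. Lemma~\ref{lem:geometric} gives (3)$\Rightarrow$(4), and Theorem~\ref{thm:critical} gives (4)$\Rightarrow$(1).
\end{proof}

\end{document}
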